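\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{remark}
\newtheorem{para}{\bf}[subsection]
\newtheorem{rem}[para]{\bf Remark}
\theoremstyle{plain}
\newtheorem{thm}[para]{Theorem}
\newtheorem{lemma}[para]{Lemma}
\newtheorem{cor}[para]{Corollary}
\newtheorem{prop}[para]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\Qp}{{\mathbb Q_p}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\frc}{{\mathfrak c}}
\newcommand{\frj}{{\mathfrak j}}
\newcommand{\frn}{{\mathfrak n}}
\newcommand{\BT}{{\rm BT}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Mat}{{\rm M}}
\newcommand{\Spec}{{\rm Spec}}
\newcommand{\Spf}{{\rm Spf}}
\newcommand{\Pf}{{\it Proof. }}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\begin{document}

\title{Finite flat group schemes and their reductions modulo powers of $p$}
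\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\tableofcontents

\section{Introduction}

This paper determines how much of a finite flat group scheme over a $p$-adic ring can be recovered from its reduction modulo a power of $p$. We ask when two group schemes with isomorphic reductions are isomorphic, and when a group scheme over a truncated ring gives rise to one in characteristic zero. Group schemes are not assumed to be commutative.

Let $K$ be a complete discretely valued field of characteristic $(0,p)$, with uniformizer $\pi$ and absolute ramification index $e$. In \cite{Studnia} E. Studnia studies the first question for the $p^n$-torsion of elliptic curves, where he improves on bounds of S. Hattori that come from Abbes--Saito ramification theory. He also records a possible generalization, which arose in discussions with C. Breuil, V. Pilloni and P. Scholze: at least for $p>2$, two truncated Barsotti--Tate groups of level $n$ over $\cO_K$ should be isomorphic as soon as they are isomorphic modulo $p^{n+1}$. Our first theorem gives the exact exponent, for every finite extension of $\Qp$ and for all finite flat group schemes killed by $p^n$.

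{\bf Theorem 1.} (Thm. \ref{thm-exact}) {\it Let $n\ge 1$ and put $k_0=\lfloor e(n+\frac{1}{p-1})\rfloor$.

(a) Two finite flat group schemes over $\cO_K$ which are killed by $p^n$, and which are isomorphic modulo $\pi^{k_0+1}$, are isomorphic.

(b) If $K$ is finite over $\Qp$, there are two non-isomorphic truncated Barsotti--Tate groups of level $n$ over $\cO_K$ which are isomorphic modulo $\pi^{k_0}$.}

Thus the statement proposed in \cite{Studnia} is true for odd $p$, and it is false over every finite extension of ${\mathbb Q}_2$. Part (a) follows from a lifting theorem which holds over a much more general base and answers the second question. To state it in its simplest form, put $b=p$ if $p$ is odd and $b=4$ if $p=2$.

{\bf Theorem 2.} (Thm. \ref{thm-lift}) {\it Let $R$ be a $p$-adically complete ring without $p$-torsion. Let $G$ be a finite locally free group scheme over $R/p^nb$ which is killed by $p^n$, or whose order is not divisible by $p^{n+1}$. Then the underlying scheme of $G$ lifts to a finite locally free $R$-scheme, and every such lift carries a unique group law which agrees with that of $G$ modulo $b$. The resulting group scheme is independent of the lift, up to canonical isomorphism, and is functorial in $G$.}

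In particular, the category of finite locally free group schemes over $R$ killed by $p^n$ depends only on the ring $R/p^nb$, cf. \ref{close}.

The closest earlier result is due to J.-M. Fontaine \cite[Prop. 1.7]{Fontaine}. It is a form of Hensel's lemma for finite flat complete intersections over $\cO_K$ whose module of differentials is killed by an element $a$ and is flat modulo $a$. Truncated Barsotti--Tate groups have this property. For them, Theorem 1 (a) can therefore be deduced from Fontaine's lemma by the formal argument in sec. \ref{functor}. A general finite flat group scheme does not satisfy the flatness hypothesis, and a non-commutative one cannot be embedded in a $p$-divisible group. In sec. \ref{approx} we prove the conclusion of Fontaine's lemma for all finite flat group schemes and over any base, assuming only that a group law exists modulo $p^nb$. The proof embeds the group in $\GL_N$ and shows that its equations become essentially linear in exponential coordinates on a congruence subgroup.

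For an individual group the exponent in Theorem 1 can often be lowered. Normalize the valuation by $v(p)=1$. For a truncated Barsotti--Tate group $G$ over $\cO_K$, let $h(G)$ be the largest number in $[0,\frac12]$ such that all entries of the Hasse--Witt matrix of $G$ have valuation at least $h(G)$. Denote by $G^\vee$ the Cartier dual.

{\bf Theorem 3.} (Thm. \ref{thm-HW}) {\it Suppose that the residue field of $K$ is perfect. Let $G$ and $G'$ be truncated Barsotti--Tate groups of level $n$ over $\cO_K$ which are isomorphic modulo an element $\varpi$ with
$$v(\varpi) \; > \; n+\frac{1-h(G)-h(G^\vee)}{p-1} \;.$$
Then $G$ and $G'$ are isomorphic.}

Improvements on the general bounds are obtained for elliptic curves in \cite{Studnia}; Theorem 3 holds in every height and dimension. Its proof uses T. Zink's theory of displays \cite{Zink}. We deform a $p$-divisible group without changing its $p^n$-torsion, in such a way that the given congruence improves, and we repeat this until Theorem 1 applies. We do not claim that the bound in Theorem 3 is optimal for each individual $G$.

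{\bf Notation.} By a {\it $p$-adic ring} we mean a commutative ring which is $p$-adically complete and separated and has no $p$-torsion. We write $R\langle \xi\rangle$ for the $p$-adic completion of a polynomial ring $R[\xi]$. If $X$ is an $R$-scheme and $c\in R$, then $X_c=X\otimes_R R/c$. The conormal module of the unit section of a group scheme $G$ is $\omega_G$. We say that $G$ is killed by $m$ if $g^m=1$ for all points $g$ of $G$ with values in any algebra. A truncated Barsotti--Tate group of level $n$ is called a $\BT_n$.

\section{Approximate points of group schemes}\label{approx}

\subsection{The elements $a$ and $b$}\label{ab} In this section and in sec. \ref{functor} we fix a $p$-adic ring $R$ and elements $a,b\in R$ such that
\begin{equation}\label{hyp}
\begin{array}{l}
ab \mbox{ divides a power of } p, \mbox{ and}\\
b^{p-1}=p\beta \mbox{ with } \beta\in R \mbox{ topologically nilpotent.}
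\end{array}
\end{equation}
One may always take $a=p^n$, together with $b=p$ for odd $p$ and $b=4$ for $p=2$. If $R=\cO_K$, the conditions say that $ab\neq 0$ and $v(b)>\frac{1}{p-1}$. They persist in every $p$-adic $R$-algebra, and they imply that $a$ and $b$ are not zero divisors.

The ideal $\frc=(b,\beta)$ is open and topologically nilpotent, so its powers define the $p$-adic topology. For $k\ge 1$ put
$$c_k=\frac{b^{k-1}}{k!} \;.$$

\begin{lemma}\label{contraction} (a) For $k\ge 2$ one has $c_k\in\frc$, and $c_k\ra 0$ as $k\ra\infty$.

(b) Let $\xi=(\xi_1,\ldots,\xi_d)$ and $\Theta\in\frc R\langle\xi\rangle^d$. Then $\xi\mapsto\xi+\Theta(\xi)$ is a bijection of $R^d$, and its Jacobian matrix is invertible at every point.
\end{lemma}

\Pf (a) Write $k-1=q(p-1)+r$ with $0\le r<p-1$. Since $v_p(k!)$ is an integer not exceeding $\frac{k-1}{p-1}$, we have $v_p(k!)\le q$. Hence $c_k\in\beta^qb^rR$.

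(b) If $\xi\equiv\xi'$ modulo $\frc^m$, then $\Theta(\xi)\equiv\Theta(\xi')$ modulo $\frc^{m+1}$. So for each $u\in R^d$ the map $\xi\mapsto u-\Theta(\xi)$ has exactly one fixed point. The Jacobian matrix is congruent to $1$ modulo $\frc$. \qed

\subsection{The annihilator of $\omega_G$} Our hypothesis on a group scheme $G$ will be that $a\omega_G=0$. The next lemma provides such elements $a$. Its second part is the usual argument with integrals, cf. the appendix of \cite{Raynaud} for commutative groups. It does not require $G$ to be killed by its order.

\begin{lemma}\label{omega} Let $G$ be a finite locally free group scheme over a ring $T$. If $G$ is killed by $m$, or if $G$ has order $m$, then $m\omega_G=0$.
\end{lemma}

\Pf The morphism of schemes $g\mapsto g^m$ induces multiplication by $m$ on $\omega_G$. This settles the first case.

In the second case we may assume that $T$ is local. Let $A=\cO(G)$, with counit $\epsilon$. By \cite{Pareigis}, the left invariant linear forms on $A$ form a free $T$-module of rank one, and for a generator $\lambda$ the pairing $(x,y)\mapsto\lambda(xy)$ is perfect. Define $s\in A$ by $\lambda(sx)=\epsilon(x)$ for all $x$. Then $sx=\epsilon(x)s$ for all $x$. So $s$ kills the augmentation ideal, $\epsilon(s)$ kills $\omega_G$, and ${\rm Tr}_{A/T}(s)=\epsilon(s)$. The trace is invariant under translations, hence a multiple of $\lambda$. Evaluating at $s$ gives ${\rm Tr}_{A/T}=\epsilon(s)\lambda$, and evaluating at $1$ gives $m=\epsilon(s)\lambda(1)$. \qed

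\subsection{A form of Hensel's lemma} In the following proposition the scheme $X$ itself is not assumed to be a group.

\begin{prop}\label{hensel} Let $X$ be a finite locally free $R$-scheme. Suppose that $X_{ab}$ is the underlying scheme of a group scheme $G$ over $R/ab$ with $a\omega_G=0$. Let $S$ be a $p$-adic $R$-algebra.

(a) For every $x\in X(S/ab)$ there is exactly one $y\in X(S)$ with $y\equiv x$ modulo $b$. In particular, $X(S)\ra X(S/b)$ is injective.

(b) For every $y\in X(S)$ the module $y^*\Omega^1_{X/R}$ is killed by $a$.
\end{prop}

\Pf {\it 1. Reductions.} After base change we may assume $S=R$. Put $\bar R=R/ab$. For (b) we let $x$ be the reduction of $y$. Transporting the group law by a translation, we may assume that $x$ is the unit section of $G$. Assertion (a) is local for the Zariski topology of $\Spf(R)$, because local solutions glue by their uniqueness. So is (b): by Nakayama's lemma, a finitely generated module $\omega$ is killed by $a$ if $\omega/ab\,\omega$ is.

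{\it 2. Equations.} We may assume that $\cO(G)$ is free, of rank $N$ say. The regular representation embeds $G$ in $\GL_N$. Being finite, $G$ is closed in the affine space of all $N\times N$ matrices $g$. On this space we use the $d=N^2$ coordinates $t=g-1$. Let $\bar J\subset\bar R[t]$ be the ideal of $G$. It is finitely generated, and its formation commutes with base change because $G$ is flat. The fibers of $G$ are local complete intersections of dimension zero, cf. \cite[14.4]{Waterhouse}. By Nakayama's lemma, after shrinking $\Spf(R)$, there are $f_1,\ldots,f_d\in\bar J$ and $s\in\bar R[t]$ such that
\begin{equation}\label{generate}
s(0)\in\bar R^\times \quad\mbox{ and }\quad s\bar J\subset(f_1,\ldots,f_d)\;.
\end{equation}

Lift the coordinate functions from $G$ to $X$. This gives a surjection $R[t]\ra\cO(X)$. Its kernel $J$ is finitely generated, and $J/abJ=\bar J$ because $X$ is flat. Lift $f_1,\ldots,f_d$ to elements of $J$, and let $F$ be the column vector which they form.

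We claim that every zero $z\in(bR)^d$ of $F$ is a point of $X$. Indeed, the ideal $J(z)\subset R$ is a quotient of the finitely generated module $(J/(F))\otimes_{R[t],z}R$. Modulo $ab$ this module is killed by the unit $s(z)$, so it vanishes. Thus (a) says that $F$ has exactly one zero in $(bR)^d$.

Since the unit section lies on $G$, we have $F(0)=ab\,u$ with $u\in R^d$. Let $M\in\Mat_d(R)$ be the Jacobian matrix of $F$ at $0$. By (\ref{generate}), the linear parts of the elements of $\bar J$ are spanned by the rows of $M$, and $\omega_G$ is the quotient of $\bar R^d$ by these rows. As $a\omega_G=0$, there are matrices $M_1$ and $Z$ over $R$ with $M_1M=a(1+bZ)$. Put $M'=(1+bZ)^{-1}M_1$. Since $a$ is not a zero divisor,
\begin{equation}\label{adjoint}
M'M=MM'=a \;.
\end{equation}

{\it 3. Exponential coordinates.} Let $\xi$ be an $N\times N$ matrix of indeterminates. In expressions such as $M\xi$ we regard it as a column vector of length $d$. We have
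$$\exp(b\xi)-1=b\Big(\xi+\sum_{k\ge2}c_k\xi^k\Big)\;.$$
By \ref{contraction}, $\xi\mapsto\exp(b\xi)-1$ is a bijection from $R^d$ onto $(bR)^d$. Let $D$ be the $R[\xi]$-linear derivation of $R[\xi][t]$ with $Dg=g\xi$, and put $P_k=(D^kF)|_{t=0}\in R[\xi]^d$. Then $P_1=M\xi$. Taylor's formula along the one-parameter group generated by $\xi$ gives
\begin{equation}\label{taylor}
\frac1b\,F\big(\exp(b\xi)-1\big)=au+M\xi+\sum_{k\ge2}c_kP_k(\xi)\;.
\end{equation}
This is an identity of formal power series over $R[\frac1p]$, and both sides lie in $R\langle\xi\rangle^d$.

Now we use the group law. Let $T$ be the quotient of $\bar R[\xi]$ by the entries of $M\xi$. Then $1+\varepsilon\xi$ is a point of $G$ with values in $T[\varepsilon]/(\varepsilon^2)$. Right translation by this point preserves $G$, which means that $D$ preserves the ideal of $G\otimes T$ in $T[t]$. All elements of this ideal vanish at $t=0$. Therefore $P_k$ maps to zero in $T^d$, and we can write
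$$P_k=B_k\,M\xi+ab\,C_k \quad\mbox{ with }\quad B_k\in\Mat_d(R[\xi])\;,\;\; C_k\in R[\xi]^d\;.$$

{\it 4. Conclusion.} Put $U=1+\sum_{k\ge2}c_kB_k$ and $C=b\sum_{k\ge2}c_kC_k$. By \ref{contraction} (a) these series converge over $R\langle\xi\rangle$, and $U\equiv1$, $C\equiv0$ modulo $\frc$. In particular $U$ is invertible. The right side of (\ref{taylor}) equals $UM\xi+a(u+C)$. Using (\ref{adjoint}) we obtain
\begin{equation}\label{factor}
\frac1b\,F\big(\exp(b\xi)-1\big)=U\,M\,\big(\xi+M'u+\Theta(\xi)\big)\;,
\end{equation}
where $\Theta=M'\big(U^{-1}(u+C)-u\big)$ lies in $\frc R\langle\xi\rangle^d$. The matrix $M$ is injective on $R^d$. By \ref{contraction} (b) the right side of (\ref{factor}) thus has exactly one zero $\xi_0\in R^d$. This proves (a).

Finally, differentiate (\ref{factor}) at $\xi_0$. By \ref{contraction} (b), the Jacobian matrix of $F$ at $y$ is obtained from $M$ by multiplying on both sides with invertible matrices. By (\ref{adjoint}) the span of its rows contains $aR^d$, and (b) follows. \qed

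\begin{rem} Newton's method, applied to a system whose Jacobian matrix divides $a$, needs an approximate solution modulo slightly more than $a^2$. The point of \ref{hensel} is that one factor $a$ can be replaced by $b$, which does not depend on $G$. The shape of assertion (a), and the use of divided powers, are taken from \cite[Prop. 1.7]{Fontaine}. There the higher derivatives of $F$ are controlled by the flatness of $\Omega^1_{X/R}$ over $\cO(X)/a$, which forces $M$ to be $a$ times an invertible matrix in a minimal presentation. Here $M$ may have arbitrary elementary divisors. The higher derivatives need not be divisible by $a$, and they are absorbed into the factor $U$ instead. \qed
\end{rem}

\section{Lifting group schemes and homomorphisms}

\subsection{The lifting functor}\label{functor} We keep $R$, $a$ and $b$ as in (\ref{hyp}). For an $R$-algebra $T$ let $\cC_a(T)$ be the category of finite locally free group schemes $G$ over $T$ with $a\omega_G=0$. By a {\it scheme lift} of $G\in\cC_a(R/ab)$ we mean a finite locally free $R$-scheme $X$ together with an isomorphism of schemes $X_{ab}\simeq G$.

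\begin{thm}\label{thm-lift} Let $G$ and $G'$ be objects of $\cC_a(R/ab)$.

(a) $G$ has a scheme lift.

(b) Every scheme lift $X$ of $G$ has a unique structure of group scheme which agrees with that of $G$ modulo $b$. With this structure $X$ belongs to $\cC_a(R)$.

(c) Let $X$ and $X'$ be scheme lifts of $G$ and $G'$. For every homomorphism $f:G\ra G'$ there is a unique morphism $X\ra X'$ which agrees with $f$ modulo $b$, and it is a homomorphism.

(d) The assignment $G\mapsto X$ defines a functor $\Lambda:\cC_a(R/ab)\ra\cC_a(R)$, with natural isomorphisms
$$\Lambda(G)_b\simeq G_b \quad\mbox{ and }\quad \Lambda(H_{ab})\simeq H \;\;\mbox{ for } H\in\cC_a(R)\;.$$
It preserves orders, short exact sequences, commutativity, and the property of being killed by a given integer.
\end{thm}

\Pf (a) The scheme $G$ is affine, and it is a flat local complete intersection over $R/ab$. Its cotangent complex is therefore perfect of amplitude $[-1,0]$, and there is no obstruction to lifting it flatly through a square-zero thickening of the base, cf. \cite[III.2.1]{IllusieCC}. The same applies to each successive lift. For large $m$ the map $R/p^m\ra R/ab$ is a surjection with nilpotent kernel. We obtain compatible flat lifts over all these rings $R/p^m$. They are finite locally free, and the limit of their affine algebras defines a scheme lift.

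(b) Let $Y$ be any finite locally free $R$-scheme. Then $\cO(Y)$ is a $p$-adic $R$-algebra. So \ref{hensel} (a) shows that every morphism $Y_{ab}\ra G$ agrees modulo $b$ with a morphism $Y\ra X$, and that a morphism $Y\ra X$ is determined by its reduction modulo $b$. Applying the first statement to the multiplication, the unit and the inverse of $G$, we get morphisms $X\times X\ra X$, $\Spec(R)\ra X$ and $X\ra X$. The group axioms are identities between morphisms from powers of $X$ to $X$. They hold modulo $b$, hence they hold. Uniqueness follows in the same way, and $a\omega_X=0$ by \ref{hensel} (b).

(c) Apply the same two statements to the target $X'$, with $Y=X$ and $Y=X\times X$.

(d) Choose a scheme lift for each $G$. The uniqueness in (c) gives functoriality. Applied to the identity of $G$, it shows that any two scheme lifts are canonically isomorphic as group schemes. If $H\in\cC_a(R)$, then $H$ is a scheme lift of $H_{ab}$, and its own group law is the one in (b).

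Commutativity and the identity $g^m=1$ can be checked modulo $b$. Suppose that $1\ra G'\ra G\ra G''\ra1$ is exact. The composite $\Lambda(G')\ra\Lambda(G'')$ is trivial because it is so modulo $b$. As $b$ lies in the Jacobson radical of $R$, the map $\Lambda(G')\ra\Lambda(G)$ is a closed immersion by Nakayama's lemma, and $\Lambda(G)\ra\Lambda(G'')$ is faithfully flat by the fiberwise criterion. Comparing orders gives exactness. \qed

Theorem 2 of the introduction is the case $a=p^n$, by \ref{omega} and because integers prime to $p$ are units in $R$.

\begin{cor}\label{determined} Let $H\in\cC_a(R)$ and let $H'$ be any finite locally free group scheme over $R$. Every isomorphism $H_{ab}\simeq H'_{ab}$ agrees modulo $b$ with a unique isomorphism $H\simeq H'$.
\end{cor}

\Pf Apply \ref{thm-lift} (c) to the isomorphism and to its inverse. \qed

\begin{cor}\label{close} Let $b=p$ if $p$ is odd and $b=4$ if $p=2$.

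(a) A finite locally free group scheme over $R/b$ whose order is not divisible by $p^{n+1}$ lifts to $R$ if and only if it lifts to $R/p^nb$.

(b) Let $R'$ be another $p$-adic ring. An isomorphism $R/p^nb\simeq R'/p^nb$ induces an exact equivalence between the categories of finite locally free group schemes killed by $p^n$ over $R$ and over $R'$, compatible with reduction modulo $b$.
\end{cor}

\Pf Take $a=p^n$. Assertion (a) follows from \ref{omega} and \ref{thm-lift} (d).

(b) Let $\Lambda'$ be the lifting functor for $R'$, and send $H$ to $H'=\Lambda'(H_{ab})$. By construction $H'_{ab}$ and $H_{ab}$ are isomorphic as schemes, and their group laws agree modulo $b$. So $H$ is a scheme lift of $H'_{ab}$, and its group law is the one in \ref{thm-lift} (b). This gives an isomorphism $\Lambda(H'_{ab})\simeq H$ which is the identity modulo $b$. It is natural because morphisms are determined modulo $b$. The same holds with $R$ and $R'$ interchanged. \qed

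\begin{rem} The group scheme $G$ in \ref{thm-lift} need not itself lift to $R$, so some loss of precision is unavoidable. By \cite{TateOort}, group schemes of order $p$ over a local $\bbZ_p$-algebra correspond to pairs $(x,y)$ with $xy=w$, up to $(x,y)\sim(u^{p-1}x,u^{1-p}y)$ for units $u$. Here $w\in p\bbZ_p^\times$ is a constant, and the conormal module is the quotient of the base ring by $x$. Take $R=\bbZ_p[a]$ with $a^2=w$, and $b=p^2$. The pair $(a,a+b)$ defines an object of $\cC_a(R/ab)$. If $(x,y)\in R^2$ reduces to it, then $xy\equiv w+ab$ modulo $a^2b$, and so $xy\ne w$. \qed
\end{rem}

\subsection{The exact exponent over a $p$-adic field} Let $K$, $\pi$ and $e$ be as in the introduction. Fix $n\ge1$ and put
$$k_0=\Big\lfloor e\Big(n+\frac{1}{p-1}\Big)\Big\rfloor\;.$$

\begin{lemma}\label{unit} Suppose that $K$ is finite over $\Qp$. There are a finite unramified extension $K'/K$ and an element $q\in1+\pi^{k_0}\cO_{K'}$ which is not a $p^n$-th power in $K'$.
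\end{lemma}

\Pf Put $j=\lfloor\frac{pe}{p-1}\rfloor$, so that $k_0=j+e(n-1)$. Since $j\ge\frac{e}{p-1}$, for any $x\equiv1$ modulo $\pi^j$ the element $q=x^{p^{n-1}}$ is congruent to $1$ modulo $\pi^{k_0}$. If $q$ is a $p^n$-th power, then $x$ is the product of a $p$-th power and a root of unity of $p$-power order. We will choose $x$ so that this is impossible.

{\it Case $p-1\nmid e$.} Take $K'=K$ and $x=1+\pi^j$. The field $K$ contains no non-trivial $p$-th root of unity. Write $e=(p-1)s+r$ with $0<r<p-1$. Then $j=ps+r$ is prime to $p$ and smaller than $\frac{pe}{p-1}$. For $z\in\pi\cO_K$, the $\pi$-adic order of $(1+z)^p-1$ is either divisible by $p$ or at least $\frac{pe}{p-1}$. So $x$ is not a $p$-th power.

{\it Case $p-1\mid e$.} The roots of unity of $p$-power order in the maximal unramified extension of $K$ form a finite group. It is non-trivial, since $\Qp(\mu_p)=\Qp((-p)^{1/(p-1)})$. Let $\zeta$ be a generator and put $K'=K(\zeta)$. The unramified extension of $K'$ of degree $p$ has the form $K'(x^{1/p})$ with $x\equiv1$ modulo $\pi^j$. Suppose $x=\zeta^iy^p$ with $y\in K'$. Then $i$ is prime to $p$, and $K'(\zeta^{1/p})=K'(x^{1/p})$ is unramified over $K$. This contradicts the choice of $\zeta$. \qed

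\begin{thm}\label{thm-exact} (a) Let $H$ and $H'$ be finite flat group schemes over $\cO_K$ with $p^n\omega_H=0$. This holds if $H$ is killed by $p^n$, or if its order is not divisible by $p^{n+1}$. If $H$ and $H'$ are isomorphic modulo $\pi^{k_0+1}$, then they are isomorphic.

(b) If $K$ is finite over $\Qp$, there are two non-isomorphic $\BT_n$ over $\cO_K$ which are isomorphic modulo $\pi^{k_0}$.
\end{thm}

\Pf (a) Put $a=p^n$ and $b=\pi^{k_0+1}/p^n$. Then $v(b)>\frac1{p-1}$, and \ref{determined} applies. The second sentence of (a) is \ref{omega}.

(b) Take $K'$ and $q$ as in \ref{unit}. Consider the Kummer extension
$$0\lra\mu_{p^n}\lra G_q\lra\bbZ/p^n\lra0$$
over $\cO_{K'}$, whose fiber over $i\in\{0,\ldots,p^n-1\}$ is given by $z^{p^n}=q^i$, cf. \cite[8.7]{KatzMazur}. It is a $\BT_n$, and the displayed sequence is its connected-\'etale sequence. This sequence does not split, because $q$ is not a $p^n$-th power. The corresponding sequence for $G_1$ splits, and $G_q$ and $G_1$ coincide modulo $\pi^{k_0}$.

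Let $H_q$ and $H_1$ be the Weil restrictions of $G_q$ and $G_1$ along the \'etale extension $\cO_{K'}/\cO_K$. They are isomorphic modulo $\pi^{k_0}$. Over $\cO_{K'}$ they become the products of the Galois conjugates of $G_q$ and $G_1$, respectively, so both are $\BT_n$. Over $\cO_{K'}$ the connected-\'etale sequence of $H_1$ splits. That of $H_q$ does not, because $G_q$ is a direct factor. \qed

For odd $p$ we have $e(n+1)\ge k_0+1$, so the reduction modulo $p^{n+1}$ suffices. For $p=2$ we have $e(n+1)=k_0$, so it does not. Over $\bbZ_2$ one can take $q=5^{2^{n-1}}$.

\section{Truncated Barsotti--Tate groups with small Hasse--Witt matrices}

In this section $R=\cO_K$, the residue field is perfect, and $v(p)=1$. The valuation of a matrix is the minimum of the valuations of its entries. Let $G$ be a $\BT_n$ over $R$. The Lie algebra of $G\otimes R/p$ is free over $R/p$, and the {\it Hasse--Witt matrix} of $G$ is the matrix of the map on Lie algebras induced by the Verschiebung. We let $h(G)$ be the minimum of $\frac12$ and the valuation of a lift of this matrix. It does not depend on the basis or on the lift.

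\subsection{Displays in coordinates}

\begin{para}\label{witt} {\it Witt vectors.} Let $\sigma$ and $V$ be the Frobenius and the Verschiebung of the ring of Witt vectors, $[z]$ the Teichm\"uller representative, and $w_j$ the ghost components. Recall that $w_j(x)\equiv w_0(x)^{p^j}$ modulo $p$. For $y=pz\in pR$ put
$$\tilde y=(p-V(1))\cdot[z]\in W(R)\;.$$
The ghost components of $\tilde y$ are $(y,0,0,\ldots)$. Since $p-V(1)$ vanishes in $W({\mathbb F}_p)$, all Witt components of $\tilde y$ lie in $yR$. We apply these operations to matrices entry by entry.
\end{para}

\begin{para}\label{displays} {\it Displays.} Fix integers $0\le d\le r$. We write $r\times r$ matrices in blocks $Y_{11},Y_{12},Y_{21},Y_{22}$ according to $r=d+(r-d)$. For a $d\times(r-d)$ matrix $B$, we let $B^+$ be the matrix with upper right block $B$ and all other blocks zero.

Let $T$ be a quotient of $R$. A matrix $\Phi\in\GL_r(W(T))$ defines a display (a $3n$-display in the terminology of \cite{Zink}) with
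$$P=W(T)^r\;,\quad Q=(VW(T))^d\oplus W(T)^{r-d}\;,\quad F_1(Vx,y)=\Phi\cdot(x,\sigma y)\;.$$
Every display over $T$ has this form. Let $\cE(T)$ be the ring of matrices $Y\in\Mat_r(W(T))$ with $w_0(Y)_{12}=0$. An element of $\cE(T)$ which is invertible as a matrix is invertible in $\cE(T)$. There is a ring homomorphism
$$\sigma_1:\cE(T)\ra\Mat_r(W(T))\;,\quad \begin{pmatrix}A&VB\\C&D\end{pmatrix}\mapsto\begin{pmatrix}\sigma A&B\\p\,\sigma C&\sigma D\end{pmatrix}\;.$$
Two matrices $\Phi$ and $\Phi'$ define isomorphic displays if and only if $\Phi'=g^{-1}\Phi\,\sigma_1(g)$ for some $g\in\cE(T)^\times$. We then write $\Phi\sim\Phi'$.

We use the following results of \cite[Thms. 9, 81 and 94]{Zink}, over the Artinian quotients of $R$ and, by passing to the limit, over $R$.

(i) Connected $p$-divisible groups are equivalent to nilpotent displays. Nilpotence depends only on the reduction to the residue field.

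(ii) Let $\cG$ correspond to $\Phi$. For a nilpotent algebra $N$, let $\widehat W(N)$ be the group of Witt vectors over $N$ with finitely many non-zero components. Put $\widehat P_N=\widehat W(N)^r$ and $\widehat Q_N=(V\widehat W(N))^d\oplus\widehat W(N)^{r-d}$. There is a functorial exact sequence
$$0\lra\widehat Q_N\stackrel{F_1-1}{\lra}\widehat P_N\lra\cG(N)\lra0\;.$$

(iii) The display computes the covariant Dieudonn\'e crystal with its Hodge filtration. In particular, the Hasse--Witt matrices of $\cG$ and of its dual are the reductions modulo $p$ of $w_0(\Phi)_{11}$ and of the transpose of $w_0(\Phi^{-1})_{22}$.
\end{para}

\begin{lemma}\label{sametorsion} Let $\Phi,\Phi'\in\GL_r(W(R))$ define nilpotent displays, with $p$-divisible groups $\cG$ and $\cG'$. If $\Phi\equiv\Phi'$ modulo $p^nW(R)$, then $\cG[p^n]\simeq\cG'[p^n]$.
\end{lemma}

\Pf Let $S$ be a finite flat local $R$-algebra with maximal ideal $\frn$. Apply \ref{displays} (ii) to $N=\frn/p^mS$ and pass to the limit over $m$. The transition maps are surjective, so we get an exact sequence $0\ra\widehat Q\ra\widehat P\ra\cG(\frn)\ra0$. Here $\widehat Q$ and $\widehat P$ are subgroups of $W(S)^r$. They have no $p$-torsion and do not depend on $\Phi$. By the snake lemma,
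$$\cG[p^n](S)\;\simeq\;\ker\big(F_1-1:\widehat Q/p^n\widehat Q\ra\widehat P/p^n\widehat P\big)\;,$$
functorially in $S$. The right side depends only on $\Phi$ modulo $p^n$. The affine algebras of $\cG[p^n]$, of $\cG'[p^n]$ and of their powers are finite flat local $R$-algebras, and Yoneda's lemma finishes the proof. \qed

\begin{lemma}\label{iterate} Let $\Phi\in\GL_r(W(T))$, and let $Y_0,Y_1,\ldots$ be elements of $\cE(T)$ with $Y_{k+1}=\Phi\,\sigma_1(Y_k)\,\Phi^{-1}$ for all $k$. If $1+Y_0$ is invertible and $Y_k=0$ for large $k$, then $(1+Y_0)\Phi\sim\Phi$.
\end{lemma}

\Pf By induction all $1+Y_k$ are invertible. Taking $g=1+Y_k$ in \ref{displays} gives $(1+Y_k)\Phi\sim\Phi\,\sigma_1(1+Y_k)=(1+Y_{k+1})\Phi$. \qed

\subsection{Improving a congruence}

\begin{prop}\label{improve} Let $G$ and $G'$ be $\BT_n$ over $R$. Put $h_1=h(G)$ and $h_2=h(G^\vee)$, and assume $h_2>0$. Let $\varpi\in R$ be a non-zero element such that $\eta=v(\varpi)-n$ satisfies
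\begin{equation}\label{eta}
(p-1)\,\eta>1-h_1-h_2\;.
\end{equation}
If $G$ and $G'$ are isomorphic modulo $\varpi$, then they are isomorphic modulo $\varpi\pi$.
\end{prop}

\Pf Note that $\eta>0$, since $h_1+h_2\le1$. In particular $\varpi\in pR$. As $h_2>0$, the special fiber of $G^\vee$ has no multiplicative part, so $G$ is connected. By Grothendieck's theorem \cite[Thm. 4.4]{IllusieBT}, there is a $p$-divisible group $\cG$ over $R$ with $\cG[p^n]\simeq G$, and its reduction modulo $\varpi$ lifts to a $p$-divisible group $\cG'$ over $R$ with $\cG'[p^n]\simeq G'$. Both are connected. The map $\cE(R)^\times\ra\cE(R/\varpi)^\times$ is surjective, so we can describe them by matrices $\Phi$ and
$$\Phi'=(1+Z)\Phi\;,\quad Z\in\Mat_r(W(\varpi R))\;.$$
Put $\delta=w_0(Z)_{12}$ and $\varepsilon=\delta/p^n$, so that $v(\varepsilon)\ge\eta$. Define
$$\Phi_1=(1+\tilde\delta^+)\,\Phi\quad\mbox{ and }\quad\Phi_2=(1+p^n[\varepsilon]^+)\,\Phi\;.$$
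The display of $\Phi_2$ agrees with that of $\Phi$ over the residue field, so it is nilpotent. By \ref{sametorsion} the $p^n$-torsion of its $p$-divisible group is isomorphic to $G$. It therefore suffices to prove that $\Phi'\sim\Phi_1$ and $\Phi_2\sim\Phi_1$ over $T=R/\varpi\pi$. By \ref{witt} and \ref{displays} (iii), for all $j\ge0$ we have
\begin{equation}\label{blocks}
v\big(w_j(\Phi_1)_{11}\big)\ge h_1\quad\mbox{ and }\quad v\big(w_j(\Phi_1^{-1})_{22}\big)\ge h_2\;.
\end{equation}

{\it 1. The relation $\Phi'\sim\Phi_1$ over $T$.} Put $\frj=W(\varpi T)$. The ideal $\varpi T$ has square zero and is killed by $\pi$. Hence $x\in W(T)$ acts on $\frj$ by multiplying the $j$-th Witt component by $w_j(x)$, and we have $\frj^2=0$ and $\sigma(\frj)=0$. Over $T$ we can thus write $\Phi'=(1+Z_0)\Phi_1$, where $Z_0=Z-\tilde\delta^+$ lies in $\cE(T)$ and has entries in $\frj$. Moreover $\sigma_1(Z_0)=B^+$ for a matrix $B$ with entries in $\frj$. The matrix $Z_1=\Phi_1B^+\Phi_1^{-1}$ also has entries in $\frj$. Its upper right block is $(\Phi_1)_{11}B(\Phi_1^{-1})_{22}$, which vanishes by (\ref{blocks}) because $h_2>0$. So $Z_1\in\cE(T)$ and $\sigma_1(Z_1)=0$, and \ref{iterate} applies.

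{\it 2. A recursion over $R$.} We have $\Phi_2=(1+Y_0)\Phi_1$ with $Y_0=(p^n[\varepsilon]-\tilde\delta)^+$. The ghost components of $Y_0$ are
$$w_0(Y_0)=0\;,\quad w_k(Y_0)=\big(p^n\varepsilon^{(p^k)}\big)^+\;\mbox{ for }k\ge1\;,$$
where $\varepsilon^{(p^k)}$ is obtained by raising each entry to the power $p^k$. Suppose that $Y_k\in\Mat_r(W(R))$ has been defined, and that $y_k=w_0(Y_k)_{12}$ has entries in $\varpi\pi R$. Then $Y_k-\tilde y_k^+\in\cE(R)$, and we put
$$Y_{k+1}=\Phi_1\,\sigma_1(Y_k-\tilde y_k^+)\,\Phi_1^{-1}\;.$$
We show that the condition on $y_k$ holds at every stage. It holds for $k=0$, because $y_0=0$.

Let $\mu$ be the block diagonal matrix ${\rm diag}(1,p)$ and put $\Psi_j=w_j(\Phi_1)\mu$. For $Y\in\cE(R)$ one has $w_j(\sigma_1(Y))=\mu\,w_{j+1}(Y)\,\mu^{-1}$. As $w_{j+1}(\tilde y_k)=0$, it follows that $w_j(Y_{k+1})=\Psi_j\,w_{j+1}(Y_k)\,\Psi_j^{-1}$. Hence, for any $k\ge1$ for which $Y_k$ is defined,
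\begin{equation}\label{yk}
y_k=p^n\,(\Psi_0\cdots\Psi_{k-1})_{11}\;\varepsilon^{(p^k)}\;(\Psi_{k-1}^{-1}\cdots\Psi_0^{-1})_{22}\;.
\end{equation}
To estimate the two outer factors, conjugate by $\nu={\rm diag}(1,p^{1/2})$ over $K(p^{1/2})$. This does not change diagonal blocks. We have
$$\nu\Psi_j\nu^{-1}=\begin{pmatrix}w_j(\Phi_1)_{11}&p^{1/2}*\\p^{1/2}*&p\,*\end{pmatrix},\quad
p\,\nu\Psi_j^{-1}\nu^{-1}=\begin{pmatrix}p\,*&p^{1/2}*\\p^{1/2}*&w_j(\Phi_1^{-1})_{22}\end{pmatrix},$$
where each $*$ is an integral matrix. By (\ref{blocks}), and because $h_1,h_2\le\frac12$, these two matrices have valuation at least $h_1$ and $h_2$, respectively. So (\ref{yk}) gives
$$v(y_k)\;\ge\;n+p^k\eta-k(1-h_1-h_2)\;.$$
By (\ref{eta}) we have $(p^k-1)\eta\ge k(p-1)\eta>k(1-h_1-h_2)$. Thus $v(y_k)>n+\eta=v(\varpi)$, as required.

{\it 3. The relation $\Phi_2\sim\Phi_1$ over $T$.} By \ref{witt} the matrices $\tilde y_k$ vanish over $T$. The images $\bar Y_k$ of the $Y_k$ over $T$ therefore lie in $\cE(T)$ and satisfy the recursion of \ref{iterate} with respect to $\Phi_1$. The matrix $1+\bar Y_0$ is unipotent. It remains to see that $\bar Y_k=0$ for large $k$.

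For $z\in T$, the ideal $[z]W(T)$ consists of the Witt vectors whose $j$-th component lies in $z^{p^j}T$ for all $j$. So if $Vx$ lies in $[z]W(T)$, then $x$ lies in $[z^p]W(T)$. Moreover $\sigma([z]W(T))\subset[z^p]W(T)$. Comparing ghost components, we find $Y_0=V(p^{n-1})\,[\varepsilon]^+$, which has entries in $[\pi]W(R)$. By induction $\bar Y_k$ has entries in $[\pi^{p^k}]W(T)$, and this ideal is zero for large $k$. \qed

\begin{thm}\label{thm-HW} Let $G$ and $G'$ be $\BT_n$ over $R$ which are isomorphic modulo an element $\varpi$ with
$$v(\varpi)\;>\;n+\frac{1-h(G)-h(G^\vee)}{p-1}\;.$$
Then $G\simeq G'$.
\end{thm}

\Pf If $h(G)=h(G^\vee)=0$, this is \ref{thm-exact} (a). Otherwise we may assume $h(G^\vee)>0$, after passing to Cartier duals if necessary. Repeated application of \ref{improve} shows that $G$ and $G'$ are isomorphic modulo $\pi^{k_0+1}$. We conclude by \ref{thm-exact} (a). \qed

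\begin{rem} The bound in \ref{thm-HW} varies between $n$ and $n+\frac1{p-1}$. The upper end is attained by the ordinary groups in \ref{thm-exact} (b). At the lower end, where both Hasse--Witt matrices have valuation at least $\frac12$, the reduction modulo $p^n\pi$ suffices. For $n=1$ the bound cannot be lowered there either. Indeed, let $0<v(\varpi)<1$. The Hasse invariant is a coordinate on the deformation space modulo $p$ of a supersingular elliptic curve. So there are two lifts of such a curve which agree modulo $\varpi$ and whose Hasse invariants in $R/p$ are $0$ and $\varpi$. Their $p$-torsion subgroups are not isomorphic. \qed
\end{rem}

\end{document}
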